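\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}

\title{Dense periodic packings of non-regular tetrahedra\\ and an upper bound for regular ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the dimer double lattice of Kallus, Elser and Gravel to a full-dimensional family of tetrahedra and give its packing fraction in closed form. Every tetrahedron whose dihedral angles are at least $60^\circ$ fills at least $4/5$ of space, and so packs better than the sphere. Every non-regular tetrahedron close enough to the regular one fills strictly more than $4000/4671$, the record for the regular shape. A four-parameter family of tetrahedra has transitive packings denser than $100/117$. We also prove that regular tetrahedra leave at least $5\times10^{-8}$ of space empty, improving the earlier bound $2.6\times10^{-25}$.
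\end{abstract}

\section{Introduction}

The densest-known packing of regular tetrahedra changed several times between 2006 and 2010 \cite{CT,Chen,HA}. Kallus, Elser and Gravel \cite{KEG} reached $100/117\approx0.8547$ with four tetrahedra per cell. Their packing is transitive, meaning that its symmetries take any tetrahedron to any other. By giving up transitivity, Torquato and Jiao \cite{TJ} obtained $12250/14319$, and Chen, Engel and Glotzer \cite{CEG} obtained the present record, $4000/4671\approx0.8563$. The best upper bound we know of is $1-2.6\times10^{-25}$ \cite{GEK}.

Less is known about the five-parameter family of all tetrahedral shapes. The fraction $100/117$ is obtained in \cite{KEG} for a three-parameter subfamily. A second packing in \cite{KEG} uses only translations and inversions, and so applies to every tetrahedron. Its fraction, $0.7194$, is below the value $\pi/\sqrt{18}\approx0.7405$ for spheres, which Ulam conjectured to be the lowest of any convex solid.

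Here we carry the packings of \cite{KEG} and \cite{CEG} over to an open set of shapes. Continuity alone would give slightly less than $4000/4671$ near the regular tetrahedron. We show that every small change of shape allows strictly more. For the regular tetrahedron itself we do not raise the record, but we increase the guaranteed empty fraction by seventeen orders of magnitude (see Table 2). The proofs need no computer search. As in \cite{KEG}, mirror images count as congruent.

\section{Dimer-double-lattice packings of general tetrahedra}

A dimer is the union of two congruent tetrahedra that lie on opposite sides of a common face. A double lattice consists of the lattice translates of a body and their images under a point inversion \cite{KK}. Being a double-lattice packing is an affine-invariant property, and the affine type of a dimer depends only on where the segment joining its apices meets the plane of the common face. This reduces five shape parameters to two.

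Let $\mathbf r_1\mathbf r_2\mathbf r_3$ be a face of a tetrahedron $T$. Let $(p_1,p_2,p_3)$ be the barycentric coordinates of the foot of the altitude on this face. Put
\[
p=p_1,\qquad q=p-\frac{(p_2-p_3)^2}{p},\qquad
\Phi(p,q)=\frac{4(2-q)^2}{3(6-9q+4p)},
\]
with $q=0$ when $p=0$. For the regular tetrahedron, $\Phi(\frac13,\frac13)=100/117$.

\begin{thm}
The following packings exist, each periodic with two dimers per cell.
\begin{enumerate}
\item[(a)] If $p_1,p_2,p_3\le\frac12$, then $T$ has a packing of fraction $\Phi(p,q)$, and the vertices of the face can be numbered so that $\Phi(p,q)\ge4/5$. Every tetrahedron whose dihedral angles are at least $60^\circ$ has such a face.
\item[(b)] If $T$ is sufficiently close to regular, but not regular, then it has a packing of fraction strictly greater than $4000/4671$.
\item[(c)] If $|\mathbf r_1-\mathbf r_2|=|\mathbf r_1-\mathbf r_3|$ and $0\le p\le\frac12$, then $T$ has a transitive packing of fraction $\Phi(p,p)\ge64/75$. This fraction exceeds $100/117$ when $p<\frac13$.
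\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
common face & $\mathbf r_1=(0,0,0)$, $\mathbf r_2=(1,0,0)$, $\mathbf r_3=(0,1,0)$\\
apices & $(0,v,1)$, $(u,0,-1)$\\
\hline
constants & $U=1-u$, $V=1-v$, $p=(U+V)/2$, $q=UV/p$\\
 & $\zeta=2/(2-q)$, $\sigma=q\zeta/4$\\
\hline
auxiliary & $X_a=u(\zeta/4-\alpha)$, $Y_a=v(\zeta/4+\alpha)$\\
quantities & $X_b=(1-\sigma)/2+\beta$, $Y_b=(1-\sigma)/2-\beta$\\
 & $\tau'=\tau+\sigma/V-\sigma/U-2\alpha$\\
\hline
basis of the & $\mathbf g=(0,0,\zeta)$\\
lattice $\Lambda$ & $\mathbf t_1=(2X_a,-2Y_b,\tau)$, $\mathbf t_2=(2X_b,-2Y_a,\tau')$\\
\hline
inversion center & $\mathbf m=(X_a,Y_a,\zeta/4+\alpha)$\\
\hline
\end{tabular}
\caption{The double lattice in affine coordinates $(X,Y,z)$. The dimer has shape parameters $u,v$, and the arrangement has free parameters $\alpha,\beta,\tau$.}
\end{table}

The construction is given in Table 1. The segment joining the apices of the dimer $D$ has its midpoint on the common face, at barycentric coordinates $(p,u/2,v/2)$. The three free parameters play the role of those introduced in \cite{CEG} for the regular dimer. We first determine when they give a packing.

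\begin{lem}
Let $0<v\le u<1$, $u+v>1$ and $\alpha\ge0$. Suppose that
\begin{equation}\label{A}
\begin{gathered}
0\le X_a\le X_b,\qquad 0\le2Y_a\le Y_b,\qquad X_a+X_b\ge\tfrac12,\\
\min(X_b,Y_b)\ge\tfrac14,\qquad \min(X_b-Y_a,\,Y_b-X_a)\ge\sigma,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{B}
\begin{aligned}
\tau&\ge\max\Big\{\frac{\sigma+2\beta}{v},\ \frac{\sigma-2\beta}{u}+\frac\sigma U-\frac\sigma V+2\alpha\Big\},\\
\tau&\le\min\Big\{\frac{\sigma+2\beta}{U},\ \frac\sigma U+2\alpha-\frac{2\beta}{V}\Big\}.
\end{aligned}
\end{equation}
Then the dimers $D+\boldsymbol\lambda$ and $2\mathbf m-D+\boldsymbol\lambda$, $\boldsymbol\lambda\in\Lambda$, form a packing. Its fraction $\phi$ satisfies
\begin{equation}\label{phi}
1/\phi=1/\Phi(p,q)-6\zeta(\beta^2-uv\alpha^2).
\end{equation}
\end{lem}

\begin{proof}
The hypotheses give
\[
q\le p<\tfrac12,\quad q\le2U,\quad U\le p\le V,\quad U<v,\quad V<u,\quad
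\frac\sigma U+\frac\sigma V=\frac\zeta2 .
\]
With $W=1-X-Y$, the dimer is the convex body
\[
D=\{X,Y\ge0,\ -\min(X/u,W/U)\le z\le\min(Y/v,W/V)\}.
\]
It projects onto the triangle $X,Y,W\ge0$. The arrangement is a packing if $\mathbf m+\frac12\Lambda$ avoids the interior of $D$, and $\Lambda\setminus\{0\}$ avoids the interior of $D-D$.

\emph{Oppositely oriented dimers.} The points of $\mathbf m+\frac12\Lambda$ form vertical rows of spacing $\zeta/2$ over the points
\[
(X,Y)=\big(iX_a+jX_b,\ (1-j)Y_a+(1-i)Y_b\big),\qquad i,j\in\mathbb Z.
\]
We find the rows that lie over the open triangle, using \eqref{A}. If $i,j\le0$ then $X\le0$, and if $i,j\ge1$ then $Y\le0$. If $i\le0$ and $j\ge1$, then
\[
X+Y=1-\sigma+(j-1)(X_b-Y_a)+|i|(Y_b-X_a),
\]
which is at least $1$ unless $(i,j)=(0,1)$. If $i\ge1$ and $j\le0$, then $X>0$ forces $|j|\le i-1$. Hence $Y\le(2-i)Y_a$, and $Y>0$ forces $(i,j)=(1,0)$.

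Only the rows over $(X_a,Y_a)$ and $(X_b,Y_b)$ remain. Over these two points, $D$ is confined to the intervals $[\alpha-\zeta/4,\alpha+\zeta/4]$ and $[-\sigma/U,\sigma/V]$ respectively. Both intervals have length $\zeta/2$. Their upper ends are the points $\mathbf m$ and $\mathbf m+\frac12(\mathbf t_2-\mathbf t_1)$ of the rows, so neither row meets the interior of $D$.

\emph{Equally oriented dimers.} The interior of $D-D$ projects into the hexagon $|X|,|Y|,|X+Y|<1$. Consider $i\mathbf t_1+j\mathbf t_2+n\mathbf g$, up to sign. If $i,j\ge1$, then $X\ge2(X_a+X_b)\ge1$. If $i\le-1$ and $j\ge1$, then
\[
X+Y\ge2(X_b+Y_b-X_a-Y_a)=1+(p-q)\zeta+2(u-v)\alpha\ge1.
\]
If one of $i,j$ is zero and the other is at least $2$, then $|X|\ge4X_b\ge1$ or $|Y|\ge4Y_b\ge1$. This leaves $n\mathbf g$, $\mathbf t_1+n\mathbf g$ and $\mathbf t_2+n\mathbf g$.

Since $q\le2U$, we have $\zeta v\le\zeta u\le1$. Convex combinations of the inequalities defining $D$ therefore give
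\[
z\le\zeta Y+\frac{1-\zeta v}{V}\,W,\qquad -z\le\zeta X+\frac{1-\zeta u}{U}\,W .
\]
The coefficients of $W$ sum to $2\zeta-2(\zeta-1)/q=\zeta$. Thus every vertical chord of $D$ has length at most $\zeta$, which settles $n\mathbf g$.

Next let $(x,-y,s)=(X,Y,z)-(X',Y',z')$ with both points in $D$. Adding $vz\le Y$ and $Vz\le W$ gives $z\le1-X\le(1-X)/u$. Also $-z'\le(X-x)/u$, so $s\le(1-x)/u$. In the other direction, $z'\le(Y+y)/v$ and $-z\le(1-x-Y)/U$, where $Y\ge0$ and $U<v$. This proves the first pair of inequalities below. The second pair follows on exchanging $X\leftrightarrow Y$, $u\leftrightarrow v$ and $z\leftrightarrow-z$:
\[
-\frac yv-\frac{1-x}U\le s\le\frac{1-x}u,\qquad
-\frac xu-\frac{1-y}V\le s\le\frac{1-y}v .
\]
Interior points of $D-D$ satisfy these strictly. Apply the first pair to $\mathbf t_2+n\mathbf g$ and the second to $\mathbf t_1+n\mathbf g$. All these vectors avoid the interior provided that
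\[
\frac{\sigma-2\beta}u\le\tau'\le\frac\zeta2-2\alpha-\frac{\sigma-2\beta}U,\qquad
\frac{\sigma+2\beta}v\le\tau\le\frac\zeta2+2\alpha-\frac{\sigma+2\beta}V .
\]
These four inequalities are \eqref{B}.

\emph{Packing fraction.} The dimer has volume $1/3$, and $\Lambda$ has determinant $4\zeta(X_bY_b-X_aY_a)$. We have $1-\sigma=\zeta(4-3q)/4$ and $uv=1-2p+pq$, so
\[
X_bY_b-X_aY_a=\frac{\zeta^2}{64}(2-q)(6-9q+4p)-\beta^2+uv\alpha^2 .
\]
This gives \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
(a) Reflect $T$ in the chosen face, and number $\mathbf r_2,\mathbf r_3$ so that $p_2\ge p_3$. The resulting dimer has $u=2p_2$ and $v=2p_3$, and the two definitions of $q$ agree.

Suppose first that all $p_i<\frac12$. Take $\alpha=\beta=0$ and $\tau=\sigma/U$. Then \eqref{B} follows from $U<v$ and $V<u$. In units of $\zeta/8$, the numbers $X_a,Y_a,X_b,Y_b,\sigma,1$ are
\[
2u,\quad 2v,\quad 4-3q,\quad 4-3q,\quad 2q,\quad 8-4q .
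\]
So \eqref{A} follows from $q<\frac12<u$, $q\le V$ and $q\le2U$, and Lemma 1 gives the fraction $\Phi(p,q)$. If some $p_i=\frac12$, approximate by the previous case. The entries of Table 1 stay bounded, $q$ is continuous, and non-overlap is a closed condition. A convergent subsequence therefore gives the packing.

Write $\delta=p-q$. The inequality $\Phi\ge4/5$ is equivalent to $5q^2+7q+2\ge12p$. Since $5q^2-5q+2\ge\frac34$, it holds under either of the conditions
\[
\text{(i)}\ \ 7\delta\le2-5p,\qquad\qquad\text{(ii)}\ \ \delta\le1/16 .
\]
Let $a\ge b\ge c$ be the sorted coordinates and let $d=a-b$, so that $d\le\min(c,1-3c)$. In the first three cases below we choose $p=c$, for which $\delta=d^2/c$.
\begin{itemize}
\item If $c\le\frac16$, then $\delta\le c$ gives (i).
\item If $c\ge0.29$, then $d\le0.13$ gives (ii).
\item If $\frac16<c<0.29$ and $d\le0.15$, then $7d^2\le0.1575<c(2-5c)$ gives (i).
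\item Otherwise $c>\frac16$ and $d>0.15$, and we choose $p=a$. Here $x=b-c=(1-3c-d)/2<0.175$ and $3a=1+2d+x$. Hence $\delta<3x^2/(1.3+x)<0.0623$, which gives (ii).
\end{itemize}

Finally, let $A$ be the area of the chosen face, $A_i$ the area of the face opposite $\mathbf r_i$, and $\theta_i$ the dihedral angle between the two. Orthogonal projection gives $p_i=(A_i/A)\cos\theta_i$. If the chosen face is a largest one and all $\theta_i\ge60^\circ$, then all $p_i\le\frac12$.

(b) If all four feet are centroids, the last formula shows that the faces have equal areas and all dihedral cosines equal $1/3$, so $T$ is regular. We may therefore choose a face and a numbering with $p<\frac13$ and $\Delta=p_2-p_3\ge0$. Then $U=p-\Delta$ and $V=p+\Delta$. Use the reflected dimer again, with
\[
\alpha=\frac3{320},\qquad \beta=vV\alpha+\frac{\zeta V^2(1-2p)}{8p},\qquad \tau=\frac{\sigma+2\beta}v .
\]
This $\beta$ makes the first lower bound in \eqref{B} identically equal to the second upper bound.

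At $(p,\Delta)=(\frac13,0)$ we have $\zeta=\frac65$, $\sigma=\frac1{10}$, $\beta=\frac3{160}$ and $\tau=\frac{33}{160}$. The other two bounds in \eqref{B} are $\frac9{80}$ and $\frac{33}{80}$, and
\[
(X_a,Y_a,X_b,Y_b)=\tfrac1{160}(31,33,75,69).
\]
The remaining conditions in \eqref{A} and \eqref{B} thus hold strictly, and Lemma 1 applies at all nearby points with $\Delta\ge0$. At the same point, \eqref{phi} gives
\[
\frac1\phi=\frac{117}{100}-\frac{36}5\cdot\frac1{3200}=\frac{4671}{4000},
\]
the value found in \cite{CEG}. There $q$, $\zeta$ and $uv$ are stationary in $\Delta$, while
\[
\partial_\Delta\beta=\tfrac{33}{320},\qquad \partial_p\beta=-\tfrac{59}{1600},\qquad
\partial_p\zeta=\tfrac{18}{25},\qquad \partial_p(1/\Phi)=\tfrac{27}{500}.
\]
Consequently
\[
\partial_\Delta(1/\phi)=-12\zeta\beta\cdot\tfrac{33}{320}<0,\qquad
\partial_p(1/\phi)=0.054+0.0077625>0 .
\]
Both signs persist in a neighborhood. Since $p<\frac13$ and $\Delta\ge0$, we obtain $\phi>4000/4671$.

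(c) Form the dimer using the half-turn $R$ about the symmetry axis of the isosceles face. The feet of the two apices are mirror images in that axis. So $u=v=1-p$, $q=p$, and $R(X,Y,z)=(Y,X,-z)$. Take the packing of part (a), with the limits at $p=0$ and $p=\frac12$ taken along $u=v$. Here $\tau'=\tau$, and
\[
R\mathbf g=-\mathbf g,\qquad R\mathbf t_1=-\mathbf t_2,\qquad R\mathbf m=\mathbf m-\tfrac12\mathbf g .
\]
Thus $R$ preserves the packing, and it exchanges the two halves of $D$. Together with the translations and the inversion, it acts transitively on the tetrahedra. The function $\Phi(p,p)$ decreases from $8/9$ at $p=0$ to its minimum $64/75$ at $p=2/5$, passing through $100/117$ at $p=1/3$.
\end{proof}

The case $p=\frac13$ of part (c) covers the three-parameter family of shapes in \cite{KEG}. For it, \eqref{B} lets $\tau$ range over $[\frac3{20},\frac3{10}]$, an interval of length $\zeta/8$. This is the sliding freedom found there.

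\section{Upper bound for regular tetrahedra}

We now bound the packing fraction from above, with no assumption of periodicity or symmetry.

\begin{thm}
Every packing of congruent regular tetrahedra has upper density less than $1-5\times10^{-8}$.
\end{thm}

As in \cite{GEK}, we look for empty space along the edges, where the dihedral angle $\theta=\arccos\frac13$ fails to divide $2\pi$. The argument of \cite{GEK} passes through a sequence of nested balls and loses a factor at each step. We use instead a planar inequality in which the different scales contribute additively. Its proof is a cancellation of angles modulo $\pi$, in the spirit of Dehn's invariant.

\begin{lem}
Consider finitely many convex polygons with disjoint interiors, and an open disc of radius $t$. List the corners of the polygons that lie in the disc, counting a point once for each polygon of which it is a corner. Order them by their distances $d_1\le\dots\le d_n$ from the center, and put $d_{n+1}=t$. Let $\Theta_k$ be the sum of the interior angles at the first $k$ corners. Then the uncovered area of the disc is at least
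\[
\frac12\sum_{k=1}^n(d_{k+1}-d_k)^2\,|\sin\Theta_k| .
\]
\end{lem}

\begin{proof}
Inscribe a convex polygon $Q$ in the circle so that its interior contains the $n$ corners, and its vertices include every point where a side of a given polygon meets the circle. Sides of the given polygons do not cross. We can therefore triangulate $Q$, using only its vertices and the $n$ corners, so that the part of each side within the disc is a union of edges. Each triangle either lies in one polygon or is empty.

Fix $k$ with $d_k<d_{k+1}$. Let $\chi$ be $1$ on the vertices at distance at most $d_k$ from the center, and $0$ on the others. Assign to a directed edge $xy$ the value
\[
\big(\chi(x)-\chi(y)\big)\,\nu(xy)\in\mathbb R/\pi\mathbb Z,
\]
where $\nu(xy)$ is the direction of the line $xy$. This value changes sign when the edge is reversed. Its sum counterclockwise around a convex union of triangles is $\sum_x\chi(x)(\pi-\gamma_x)$, where $\gamma_x$ is the interior angle at the boundary vertex $x$.

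The sum around $Q$ is zero, and the covered triangles contribute $-\Theta_k$ in total. Hence the empty triangles contribute $\Theta_k$ modulo $\pi$. A triangle on which $\chi$ is constant contributes zero. Any other triangle $\mathcal T$ contributes $\pm\gamma_k(\mathcal T)$, where $\gamma_k(\mathcal T)$ is its angle at the vertex whose value of $\chi$ differs from the other two. Since $|\sin|$ is subadditive,
\begin{equation}\label{sine}
|\sin\Theta_k|\le\sum_{\mathcal T}\sin\gamma_k(\mathcal T),
\end{equation}
the sum being over the empty triangles on which $\chi$ is not constant.

Multiply \eqref{sine} by $(d_{k+1}-d_k)^2$ and sum over $k$. Consider an empty triangle $ABC$ whose vertices are at distances $a\le b\le c$ from the center. It contributes nothing if $a=c$, and otherwise at most
\[
(b-a)^2\sin A+(c-b)^2\sin C .
\]
Twice its area is at least $(b-a)(c-a)\sin A$, and also at least $(c-b)(c-a)\sin C$. Its contribution is therefore at most twice its area.
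\end{proof}

\begin{proof}[Proof of Theorem 2]
Let the edges have unit length. A tetrahedron then has volume $\sqrt2/12$, height $h=\sqrt{2/3}$, and solid angle $\Omega=3\theta-\pi$ at a vertex. Put $\rho=1/600$. Call the middle segment of length $9/10$ of an edge its \emph{core}.

\emph{Three counts.} By the Brunn--Minkowski inequality, the function $x\mapsto\operatorname{vol}(T\cap B(x,h))^{1/3}$ is concave on a tetrahedron $T$. It is thus smallest at a vertex, where the volume is $\Omega h^3/3$. Comparing volumes, the number of tetrahedra within distance $\rho$ of a given point is at most
\[
\frac{4\pi}\Omega\Big(1+\frac\rho h\Big)^3<22.95 .
\]
Likewise, the number within distance $\rho$ of a given core is at most
\[
\frac{\frac9{10}\pi(h+\rho)^2+\frac43\pi(h+\rho)^3}{\Omega h^3/3}<41.9 .
\]
A ball of radius $h/20$ centered on a core meets the corresponding tetrahedron in the fraction $\theta/2\pi$ of its volume. Different cores of one tetrahedron are at least $1/20$ apart. So the number of cores within distance $\rho$ of a given point is at most
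\[
\frac{2\pi}\theta\Big(1+\frac{20\rho}h\Big)^3<5.8 .
\]
The three counts are therefore at most $22$, $41$ and $5$.

\emph{Good sections.} Fix a tetrahedron $T_0$ and one of its cores $I$, placed along the $z$-axis. For $z\in I$ and $0<t\le\rho$, let $C(z,t)$ be the open horizontal disc of radius $t$ centered at $z$. It meets no other edge of $T_0$. Discard the finitely many $z$ whose horizontal plane contains a vertex of a tetrahedron that comes within $\rho$ of $I$. For an edge $f$ of another tetrahedron, let $\omega_f\in[0,\pi/2]$ be its angle with the axis. Call $C(z,t)$ \emph{good} if
\[
\sum_{f\text{ meeting }C(z,t)}\tan^2\omega_f\le\frac17 .
\]
We claim that a good disc has uncovered area at least $t^2/152$.

Apply Lemma 2 to the horizontal sections of the tetrahedra that meet the disc. The corners are the center, where $T_0$ has angle $\theta$, and the points where the edges $f$ pass through the disc. Each such edge has $\omega_f<21^\circ$, whereas two edges of one tetrahedron differ in direction by at least $60^\circ$. So each tetrahedron supplies at most one corner, and $n\le22$.

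The corner belonging to $f$ is the image of an angle $\theta$ under a stretch by the factor $\sec\omega_f$ in one direction. Under the stretch $(x,y)\mapsto(e^sx,y)$, the polar angle of a ray obeys $d\nu/ds=-\frac12\sin2\nu$. The angle between two rays thus changes at rate at most $1$. The corner angle therefore differs from $\theta$ by at most $\log\sec\omega_f\le\frac12\tan^2\omega_f$, and
\[
|\Theta_k-k\theta|\le1/14\qquad(1\le k\le n).
\]

Let $\psi=2\pi-5\theta=0.128388\ldots$ The fractions $2/5$ and $9/23$ are consecutive convergents of $\theta/\pi=0.391826\ldots$ Hence the points $0,\theta,\dots,22\theta$ are pairwise at least $\psi$ apart in $\mathbb R/\pi\mathbb Z$. At most $2(j-1)$ of the nonzero ones are closer than $j\psi$ to $0$, so
\[
\sum_{k=1}^n\frac1{|\sin\Theta_k|}\le2\sum_{j=1}^{11}\frac1{\sin(j\psi-1/14)}<76 .
\]
The eleven terms are at most $17.57$, $5.43$, $3.25$, $2.34$, $1.86$, $1.56$, $1.36$, $1.23$, $1.14$, $1.07$ and $1.03$. Since $d_1=0$, the differences $d_{k+1}-d_k$ sum to $t$. Lemma 2 and the Cauchy--Schwarz inequality now give the claim.

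\emph{Sections that are not good.} An edge $f$ with $\omega_f>0$ meets $C(z,t)$ for a set of $z$ of length at most $2t\cot\omega_f$. If $C(z,t)$ is not good, the edges meeting it satisfy $\sum\min(1,7\tan^2\omega_f)\ge1$. Integrating over $z$, the set of such $z$ has length at most
\[
2t\sum_f\min(\cot\omega_f,\,7\tan\omega_f),
\]
where $f$ runs over the edges of the at most $40$ other tetrahedra within $\rho$ of $I$. We have
\[
\min(\cot\omega,7\tan\omega)\le\frac8{\sqrt7}\cos^2\omega+\frac{\sqrt7}{28}.
\]
Indeed, if $\cos^2\omega\ge\frac78$, the left side is at most $\sqrt7$. If $\frac18\le\cos^2\omega\le\frac78$, use $\sin\omega\cos\omega\ge\sqrt7/8$. If $\cos^2\omega\le\frac18$, use $\cot\omega\le\sqrt{8/7}\cos\omega$ and the inequality of arithmetic and geometric means.

The six edges of a regular tetrahedron satisfy $\sum\cos^2\omega_f=2$ for every axis. Each tetrahedron therefore contributes at most $16/\sqrt7+3\sqrt7/14<6.75$ to the sum. Thus $C(z,t)$ is good for all $z\in I$ outside a set of length at most $540\,t$.

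\emph{Summation.} Let $t(z)$ be the supremum of the $t\le\rho$ for which $C(z,t)$ is good, or $0$ if there is none. The empty volume in the cylinder of radius $\rho$ about $I$ is at least
\[
\frac1{152}\int_I t(z)^2\,dz\ge\frac1{152}\int_0^\rho2t\Big(\frac9{10}-540\,t\Big)dt=\frac1{152\cdot1\,200\,000}.
\]
Each tetrahedron has six cores, and each point lies in at most five of the cylinders. Up to boundary terms, a large cube therefore contains empty volume at least $1/(1.52\times10^8)$ per tetrahedron. Dividing by $\sqrt2/12$, the ratio of empty to occupied volume is asymptotically at least $5.58\times10^{-8}$, which proves the theorem.
\end{proof}

\section{Discussion}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Tetrahedra & Earlier bound & This paper\\
\hline
dihedral angles $\ge60^\circ$ & $\phi\ge0.7194$ \cite{KEG} & $\phi\ge4/5$\\
nearly regular, not regular & $\phi\ge\frac{4000}{4671}-o(1)$ \cite{CEG} & $\phi>\frac{4000}{4671}$\\
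as in Theorem 1(c), $p<\frac13$, transitive & $\phi\ge0.7194$ \cite{KEG} & $\phi>\frac{100}{117}$\\
regular & $\phi\ge\frac{4000}{4671}$ \cite{CEG} & unchanged\\
regular & $1-\phi\ge2.6\times10^{-25}$ \cite{GEK} & $1-\phi>5\times10^{-8}$\\
\hline
\end{tabular}
\caption{Bounds on the optimal packing fraction $\phi$ that hold throughout each class of shapes. The $o(1)$ term follows from continuity.}
\end{table}

Table 2 sets our bounds beside the earlier ones. Theorem 1(a) confirms Ulam's conjecture for an explicit full-dimensional class of tetrahedra. Theorem 1(b) has a conditional consequence: if the packing of \cite{CEG} is optimal, then the regular tetrahedron is a strict local minimum of the optimal packing fraction among tetrahedral shapes.

Two natural goals remain out of reach. The first is Ulam's conjecture for \emph{all} tetrahedra. The nearly flat tetrahedron with vertices $(\pm1,0,\varepsilon)$ and $(0,\pm1,-\varepsilon)$ shows the difficulty. Each of its altitudes falls outside the opposite face, so its dimers are not convex and Lemma 1 does not apply. For such shapes we know nothing better than $0.7194$.

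The second is the optimal fraction for the regular tetrahedron. Theorem 2 is still far from the lower bound, and from the empty fraction $0.01$ proposed as a challenge in \cite{GEK}. Lemma 2 is not the main source of loss. For five corners of angle $\theta$ at the center of the disc it gives $\frac12t^2\sin\psi$, against a true area of $\frac12t^2\psi$. The largest loss comes from the volume count of the edges that can pass steeply by a given edge, which confines the argument to cylinders of radius $1/600$. The bound would improve with the square of any reduction in that count.

\end{document}
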